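\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BJ}{\mathbf{J}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\kh}{\widehat{\mathbf{k}}}
\newcommand{\uP}{\underline{P}_\infty}

\title{Time reversal and a short proof of the minimization principle for scattering by a lossy inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Here we give a short proof of Milton's minimization variational principle for the backwards scattering amplitude of a lossy acoustic inclusion, and of the explicit bounds that follow from it. The principle turns out to be the energy balance of a single field, the exact solution minus twice the trial field. The proof needs no $Y$-problem, no auxiliary fields at infinity and no oscillatory integrals, and it shows why the backward direction appears. We also show that changing one plane wave in the argument gives a minimization principle for the amplitude in any direction, and in particular for the extinction. This settles a question that Milton left open.
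\end{abstract}

\section{Introduction}

Here we are concerned with a plane acoustic wave striking an absorbing inclusion of arbitrary shape and size. Since the moduli are complex, the natural quadratic functional for this problem is stationary at the solution but has no minimum there. For quasistatics, Cherkaev and Gibiansky \cite{CG} overcame this by using the real parts of both the field and the flux as unknowns. Milton, Seppecher and Bouchitt\'e \cite{MSB}, and Milton and Willis \cite{MW}, carried their method over to waves in bounded bodies.

The step to scattering was made by Milton \cite{M}. His main result is a minimization principle whose minimum is a component of the backwards scattering amplitude. To reach it he recasts scattering as a $Y$-problem, in a space enlarged by fields on the sphere at infinity. He derives a principle for the $Y$-operator and nests it inside a second minimization. He then evaluates far-field oscillatory integrals, and the optical theorem finally cancels the extinction from the answer. He asks why backscattering should emerge, and whether other directions can be reached. We know of no other proof of the principle. (The polarizability bounds in \cite{M} are dilute limits of known bounds for composites. They are independent of the principle and are not discussed here.)

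A different route to bounds starts from the fact that absorption cannot exceed extinction. Miller et al.\ \cite{Miller} used it to obtain shape independent limits in electromagnetism. These were later sharpened by treating the optical theorem as a constraint on the polarization currents \cite{Kuang,Molesky,Gustafsson}; see \cite{MM} for a review. Energy conservation is also our only physical input. However, we apply it to a field that does not solve the equations, and this yields a variational principle with an exact remainder.

Our proof rests on two observations. The Cherkaev--Gibiansky quadratic form is the squared residual of the complex constitutive law. Under time reversal this squared residual changes by a multiple of the power flowing into the inclusion. These ideas have antecedents. Residuals of the constitutive law are familiar in error estimation \cite{LL}, and appear in \cite{MSB} in the limit of small loss. The algebra behind the second observation is that of Kurokawa's power waves \cite{Kurokawa}, and is akin to that of self-dual Lagrangians \cite{Ghoussoub}. Residuals have been used to bound quantum scattering data since Kato \cite{Kato}. Recently Lawrence and Yamauchi \cite{LY} did so by examining the difference between exact and approximate states, with constants that depend on exact solutions. Combining a solution with an adjoint solution, as we do in Section 5, goes back to \cite{M90,FP}. Our contribution is the choice of the field \eqref{U} and the proof that results.

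\section{Acoustic scattering}

We work in $\mathbb{R}^3$ with time dependence $e^{-i\omega t}$, $\omega>0$. A \emph{field} $u$ is a pair consisting of a pressure $P_u\in H^1_{\rm loc}$ and a vector field $\Bq_u\in H_{\rm loc}(\mathrm{div})$. The velocity is $i\Bq_u$. We set
\begin{equation}
\CF_u=\begin{pmatrix}\nabla P_u\\ P_u\end{pmatrix},\qquad
\CG_u=\begin{pmatrix}\Bq_u\\ \nabla\cdot\Bq_u\end{pmatrix},\qquad
\BZ=\begin{pmatrix}-(\omega\bm\rho)^{-1}&0\\0&\omega/\kappa\end{pmatrix},
\end{equation}
so that the acoustic equations read $\CG_u=\BZ\CF_u$. Dot products involve no complex conjugation. The conjugate $\bar u=(\overline{P_u},\overline{\Bq_u})$ is the time reverse of $u$. A real field thus has real pressure and purely imaginary velocity.

The inclusion $\Omega$ is a bounded measurable set. Outside it $\BZ=\BZ_0$, with scalar density $\rho_0>0$ and bulk modulus $\kappa_0>0$. We write
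\[
k_0=\omega\sqrt{\rho_0/\kappa_0},\qquad \gamma=k_0/(\omega\rho_0).
\]
Inside it $\BZ=\BZ_1=\BZ'+i\BZ''$, with a complex symmetric density matrix $\bm\rho_1$ and a complex bulk modulus $\kappa_1$. We assume that $\BZ''$ is positive definite, as happens when $\Imag\bm\rho_1>0$ and $\Imag\kappa_1<0$. The semidefinite case is treated in Section 4.

A field $u$ is \emph{admissible} if $\CG_u=\BZ_0\CF_u$ outside $\Omega$ and, as $r=|\Bx|\to\infty$,
\begin{equation}\label{asym}
rP_u=A_ue^{ik_0r}+B_ue^{-ik_0r}+o(1),\qquad
r\,\partial_rP_u=ik_0\bigl(A_ue^{ik_0r}-B_ue^{-ik_0r}\bigr)+o(1).
\end{equation}
The outgoing and incoming amplitudes $A_u$, $B_u$ are square integrable functions on the unit sphere. We denote their $L^2$ norm by $\|\cdot\|$, and the remainders tend to zero in this norm.

A \emph{plane wave} is a solution of $\CG=\BZ_0\CF$ with pressure $pe^{ik_0\Bn\cdot\Bx}$, where $|\Bn|=1$. The incident plane wave $a$ has pressure $p^ae^{ik_0\kh\cdot\Bx}$. Its scattered field $s$ satisfies the Sommerfeld radiation condition, and $a+s$ solves $\CG=\BZ\CF$ everywhere. So $s$ is admissible, with $B_s=0$ and with $A_s=P^s_\infty$ the scattering amplitude. As in \cite{M}, we take the existence of scattered fields as given.

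The \emph{trial fields} are the real admissible fields $u$. For these we write $A_u=\overline{B_u}=\uP/2$, and define
\[
\underline{\BE}=\begin{pmatrix}\CG_u\\ \CF_u\end{pmatrix},\qquad
\BE^a=\begin{pmatrix}\Real\CG_a\\ \Real\CF_a\end{pmatrix},\qquad
\BJ^a=\begin{pmatrix}-\Imag\CF_a\\ \Imag\CG_a\end{pmatrix},
\]
\[
\bm{\mathcal L}_1=\begin{pmatrix}(\BZ'')^{-1}&-(\BZ'')^{-1}\BZ'\\ -\BZ'(\BZ'')^{-1}&\BZ''+\BZ'(\BZ'')^{-1}\BZ'\end{pmatrix}.
\]

\medskip\noindent\textbf{Milton's principle.} \emph{For every complex $p^a$,}
\begin{equation}\label{principle}
\frac{4\pi}{\omega\rho_0}\Imag\bigl[p^aP^s_\infty(-\kh)\bigr]=\min_u M(u),
\end{equation}
\emph{where $u$ ranges over the trial fields and}
\begin{equation}\label{M}
M(u)=\int_\Omega\Bigl[(\BE^a+\underline{\BE})\cdot\bm{\mathcal L}_1(\BE^a+\underline{\BE})-2\,\underline{\BE}\cdot\BJ^a\Bigr]d\Bx+\gamma\|\uP\|^2 .
\end{equation}
\emph{The minimum is attained at $u=\Real s$.}

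\medskip
This is the principle of Section 8 of \cite{M}, with two slips of normalization in the arXiv text repaired.
\begin{itemize}
\item The left side is printed there with an extra factor $k_0$. It enters in the last formula of Section 5 of \cite{M}; the formulas leading up to that one give the constant used here.
\item The surface term is printed as $\int(\kappa_0|\underline V_\infty|^2/\omega+\omega|\uP|^2/\kappa_0)\,dS$, where the equations outside $\Omega$ force $\underline V_\infty=\omega\uP/\kappa_0$. It lacks the weight $1/(2k_0)$ from the inner product in Section 4 of \cite{M}. With that weight it equals $\gamma\|\uP\|^2$.
\end{itemize}
Both repairs are needed for the terms to have the same physical dimension.

\section{Expressing the power and the far field as integrals over the inclusion}

For a field $u$ and a plane wave $b$, define
\begin{align}
R(u)&=\int_\Omega\overline{(\CG_u-\BZ_1\CF_u)}\cdot(\BZ'')^{-1}(\CG_u-\BZ_1\CF_u)\,d\Bx,\\
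\Pi(u)&=\Imag\int_\Omega\overline{\CF_u}\cdot\CG_u\,d\Bx,\\
I(b,u)&=\int_\Omega\CF_b\cdot(\CG_u-\BZ_0\CF_u)\,d\Bx .
\end{align}
The squared residual $R$ is nonnegative, and it does not change when a solution of the acoustic equations is added to $u$. The quantity $\Pi$ is twice the mean power entering $\Omega$. We need three elementary identities.

\medskip\noindent\emph{Time reversal.} Put $\BX=\CG_u-\BZ'\CF_u$. The residual of $u$ is $\BX-i\BZ''\CF_u$, and that of $\bar u$ is the conjugate of $\BX+i\BZ''\CF_u$. The integrands of $R(\bar u)$ and $R(u)$ therefore differ by $4\Imag(\overline{\CF_u}\cdot\BX)$. Since $\overline{\CF_u}\cdot\BZ'\CF_u$ is real, this gives
\begin{equation}\label{reversal}
R(\bar u)-R(u)=4\Pi(u).
\end{equation}

\medskip\noindent\emph{Energy balance.} Let $w$ be admissible. The product $\overline{\CF_w}\cdot\CG_w$ equals $\nabla\cdot(\overline{P_w}\Bq_w)$, and it is real outside $\Omega$. So for all large $r$,
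\[
\Pi(w)=-\frac1{\omega\rho_0}\Imag\int_{|\Bx|=r}\overline{P_w}\,\partial_rP_w\,dS .
\]
Insert \eqref{asym}. The cross terms between $A_w$ and $B_w$ are real, so letting $r\to\infty$ gives $\Pi(w)=\gamma(\|B_w\|^2-\|A_w\|^2)$. Next, expand $\Pi(w-\bar b)$ using $\CG_b=\BZ_0\CF_b$. As $\BZ_0$ is real and symmetric, $\Pi(\bar b)=0$ and the cross terms add up to $-\Imag I(b,w)$. Hence
\begin{equation}\label{balance}
\Pi(w-\bar b)=\gamma\|B_w\|^2-\gamma\|A_w\|^2-\Imag I(b,w).
\end{equation}

\medskip\noindent\emph{The far field.} We use the textbook consequence of Green's representation formula \cite[Section 2.2]{CK}: a radiating solution $P_s$ of the Helmholtz equation outside a ball has, for any larger radius $r$, the amplitude
\[
P^s_\infty(\Bn)=\frac1{4\pi}\int_{|\Bx|=r}\bigl(P_s\,\partial_re^{-ik_0\Bn\cdot\Bx}-e^{-ik_0\Bn\cdot\Bx}\,\partial_rP_s\bigr)\,dS .
\]
The integrand of $I(b,s)$ equals $\nabla\cdot(P_b\Bq_s-P_s\Bq_b)$ and vanishes outside $\Omega$. So the divergence theorem gives
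\begin{equation}\label{far}
I(b,s)=\frac{4\pi}{\omega\rho_0}\,p^bP^s_\infty(\Bn)\qquad\text{when } P_b=p^be^{-ik_0\Bn\cdot\Bx}.
\end{equation}

\section{The variational principle for the backwards scattering amplitude}

For real vectors $\CG$ and $\CF$, the quadratic form of $\bm{\mathcal L}_1$ is
\[
(\CG-\BZ'\CF)\cdot(\BZ'')^{-1}(\CG-\BZ'\CF)+\CF\cdot\BZ''\CF,
\]
which is the integrand of $R$. Also $-\underline{\BE}\cdot\BJ^a=\Imag\CF_a\cdot(\CG_u-\BZ_0\CF_u)$. So \eqref{M} reads
\begin{equation}\label{M2}
M(u)=R(\Real a+u)+2\Imag I(a,u)+\gamma\|\uP\|^2 .
\end{equation}

Given a trial field $u$, consider
\begin{equation}\label{U}
U=s-2u-\bar a .
\end{equation}
This field and its time reverse can be written as
\[
U=(a+s)-2(\Real a+u),\qquad \overline U=-(a+s)+2(\Real s-u).
\]
Since $a+s$ solves the acoustic equations, $R(U)=4R(\Real a+u)$ and $R(\overline U)=4R(\Real s-u)$. Now compute $\Pi(U)$ in two ways: by \eqref{reversal}, and by \eqref{balance} with $b=a$ and $w=s-2u$. Here $A_w=P^s_\infty-\uP$ and $B_w=-\overline{\uP}$, so
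\[
R(\Real s-u)-R(\Real a+u)=\gamma\|\uP\|^2-\gamma\|P^s_\infty-\uP\|^2-\Imag I(a,s-2u).
\]
By \eqref{M2} and \eqref{far}, this is the identity
\begin{equation}\label{identity}
\boxed{\;M(u)=\frac{4\pi}{\omega\rho_0}\Imag\bigl[p^aP^s_\infty(-\kh)\bigr]+R(\Real s-u)+\gamma\|P^s_\infty-\uP\|^2 .\;}
\end{equation}
The last two terms are nonnegative, and both vanish for the trial field $u=\Real s$. This proves \eqref{principle}.

The proof also covers a semidefinite $\BZ''$. Read $(\BZ'')^{-1}$ as the inverse on the range of $\BZ''$, and set $R=+\infty$ when the residual leaves that range on a set of positive measure. Then \eqref{reversal} holds whenever $R(u)$ is finite, so \eqref{identity} holds whenever \eqref{M2} is finite. It is finite at $u=\Real s$, because the residual of $\Real(a+s)$ is $-i\BZ''\overline{\CF_{a+s}}$. For a real density, finiteness requires $\Real a+u$ to satisfy $\Bq=-(\omega\bm\rho_1)^{-1}\nabla P$ in $\Omega$. This is the constraint used in Section 6 of \cite{M}.

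We return to $\BZ''>0$ and derive the explicit bounds by taking $u=0$. Write $\rho_0^{-1}\mathbf I-\bm\rho_1^{-1}=\BD'+i\BD''$ and set
\[
\alpha=\rho_0\,\kh\cdot\bigl[\BD''+\BD'(\BD'')^{-1}\BD'\bigr]\kh,\qquad
\beta=\frac{|\kappa_1-\kappa_0|^2}{\kappa_0\,|\Imag\kappa_1|}.
\]
For an isotropic inclusion, $\alpha=|\rho_1-\rho_0|^2/(\rho_0\Imag\rho_1)$. The residual of $\Real a$ is $(\BZ_0-\BZ_1)\Real\CF_a$, where
\[
\Real\CF_a=|p^a|\begin{pmatrix}-k_0\kh\sin\phi\\ \cos\phi\end{pmatrix},\qquad \phi=k_0\kh\cdot\Bx+\arg p^a .
\]
So \eqref{principle} and $M(0)=R(\Real a)$ give
\begin{equation}\label{phase}
4\pi\Imag\bigl[p^aP^s_\infty(-\kh)\bigr]\le k_0^2|p^a|^2\int_\Omega(\alpha\sin^2\phi+\beta\cos^2\phi)\,d\Bx .
\end{equation}
Multiplying $p^a$ by $e^{i\theta}$ multiplies $p^aP^s_\infty$ by $e^{2i\theta}$. Thus \eqref{principle} and \eqref{phase} bound every component of the complex amplitude, as in \cite{M}. Choosing $\theta$ so that $p^aP^s_\infty(-\kh)$ lies on the positive imaginary axis, we get
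\begin{equation}\label{bound}
\frac{4\pi|P^s_\infty(-\kh)|}{|p^a|\,k_0^2\,|\Omega|}\le\max(\alpha,\beta)\le\alpha+\beta .
\end{equation}
For isotropic inclusions the outer inequality is the final bound of \cite{M}, with the power of $k_0$ corrected as in Section 2.

\section{Variational principles for other directions and for the extinction}

Fix a direction $\Bn$. Let $b$ be the plane wave with pressure $p^be^{-ik_0\Bn\cdot\Bx}$, and let $s_b$ be its scattered field. Now let $u$ be any \emph{complex} admissible field, and replace \eqref{U} by $U=s-2u-\bar b$. With
\[
v=\tfrac12(a+\bar b)+u,\qquad e=\tfrac12(s+\overline{s_b})-u,
\]
we have $U=(a+s)-2v$ and $\overline U=-(b+s_b)+2\bar e$. Hence \eqref{reversal} gives $\Pi(U)=R(\bar e)-R(v)$. Since $\overline{s_b}$ has no outgoing amplitude, the field $w=s-2u$ has $A_w=2A_e$ and $B_w=-2B_u$. So \eqref{balance} yields
\[
R(v)+2\Imag I(b,u)+4\gamma\|B_u\|^2=\Imag I(b,s)+R(\bar e)+4\gamma\|A_e\|^2 .
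\]
The last two terms are nonnegative and vanish when $e=0$. By \eqref{far} we obtain
\begin{equation}\label{general}
\frac{4\pi}{\omega\rho_0}\Imag\bigl[p^bP^s_\infty(\Bn)\bigr]
=\min_u\Bigl\{R\bigl(\tfrac12(a+\bar b)+u\bigr)+2\Imag I(b,u)+4\gamma\|B_u\|^2\Bigr\}.
\end{equation}
The minimum is over all admissible fields and is attained at $u=\frac12(s+\overline{s_b})$. When $b=a$ this minimizer is real, and we recover \eqref{principle}.

The choice $b=\bar a$ gives the extinction. The absorbed and scattered powers add up to $W=\frac12\Pi(a+s)+\frac12\gamma\|P^s_\infty\|^2$. Applying \eqref{balance} with $w=s$ and $b=-\bar a$ gives the optical theorem $2W=\Imag I(\bar a,s)$. Therefore
\begin{equation}\label{ext}
\begin{split}
2W&=\min_u\bigl\{R(a+u)+2\Imag I(\bar a,u)+4\gamma\|B_u\|^2\bigr\}\\
&\le R(a)=\frac{k_0^2|p^a|^2}{\omega\rho_0}(\alpha+\beta)|\Omega| .
\end{split}
\end{equation}
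The inequality comes from $u=0$. It is the acoustic counterpart of the extinction bound of Miller et al.\ \cite{Miller}, which the principle in \cite{M} did not appear to recover.

Finally, for an isotropic inclusion take $u=0$ and $|p^b|=|p^a|$ in \eqref{general}. Then $R(\bar b)=R(a)$, so by convexity $R(\frac12(a+\bar b))\le R(a)$. Choosing the phase of $p^b$ suitably, we find
\begin{equation}
\frac{4\pi|P^s_\infty(\Bn)|}{|p^a|\,k_0^2\,|\Omega|}\le\alpha+\beta\qquad\text{for every direction }\Bn .
\end{equation}

\section{Conclusion}

The proof shows why the backward direction is singled out. A real field that contains the incident wave must contain its time reverse as well. Subtracting twice such a field from the exact solution cancels the incident wave and leaves the reversed one. By \eqref{balance} and \eqref{far}, a plane wave exchanges energy with the scattered field only through the amplitude in its own direction of travel. For the reversed wave, that is the backward direction. Complex trial fields remove this restriction.

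The counterpart of Milton's constitutive law at infinity is the term $4\gamma\|B_u\|^2$ in \eqref{general}. It measures the violation of the radiation condition, just as $R$ measures the violation of the constitutive law. Since the argument uses only a power balance and a far-field formula, we expect it to carry over to electromagnetic and elastic waves.

\appendix
\section{The variational inequality for the $Y$-operator}

The intermediate principle in Section 6 of \cite{M} was not needed above, but it follows in the same way. Let $\mathcal V$ be a closed subspace of $L^2(\Omega)^4$ that is invariant under conjugation. In \cite{M} it is generated by plane waves restricted to $\Omega$. Mark components in $\mathcal V$ and in its orthogonal complement by $\parallel$ and $\perp$. Let $\Pi^\parallel$, $\Pi^\perp$ and $R^\perp$ be the forms of Section 3 evaluated on these components, so that $\Pi=\Pi^\parallel+\Pi^\perp$.

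A solution of the $Y$-problem is an admissible field $s$ with $B_s=0$, $A_s=P^s_\infty$ and $\CG_s^\perp=\BZ_1\CF_s^\perp$. Let $u$ be a trial field with $\CF_u^\parallel=\Real\CF_s^\parallel$ and $\CG_u^\parallel=\Real\CG_s^\parallel$, and put $w=s-2u$.

The $\parallel$ components of $w$ are those of $-\bar s$, so $\Pi^\parallel(w)=-\Pi^\parallel(s)$. Identity \eqref{reversal} is pointwise algebra, so it holds for the $\perp$ components. Since $\bar w=-s+2(\Real s-u)$, it gives $\Pi^\perp(w)=R^\perp(\Real s-u)-R^\perp(u)$. Then \eqref{balance} with $b=0$ becomes
\begin{equation}
R^\perp(u)+\gamma\|\uP\|^2=-\Pi^\parallel(s)+R^\perp(\Real s-u)+\gamma\|P^s_\infty-\uP\|^2 .
\end{equation}
So the left side is minimized at $u=\Real s$. Its minimum is
\[
-\Pi^\parallel(s)=\int_\Omega\bigl(\Imag\CF_s^\parallel\cdot\Real\CG_s^\parallel-\Real\CF_s^\parallel\cdot\Imag\CG_s^\parallel\bigr)\,d\Bx,
\]
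which is the quadratic form of the operator $\bm{\mathcal Y}$ in \cite{M}.

\end{document}
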